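\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hK}{\widehat{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Optimal regularity of Bishop's family of discs]{Optimal regularity of
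Bishop's family of discs at an elliptic complex tangent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near an elliptic complex tangent, a real $n$-dimensional submanifold of
$\C^n$ bounds a family of analytic discs. We prove that if the submanifold is
of class $C^s$, $s>2$, then the discs fill a manifold with boundary of class
$C^{s/2}$, and that this manifold is the local polynomial hull. The result
holds in every dimension and for every elliptic Bishop invariant, including
zero, and the exponent cannot be improved. Furthermore, the complex structure
need not be integrable. In particular, we answer a question of Sukhov and
Tumanov: for smooth or real-analytic data in an almost complex manifold, the
filling is smooth or real-analytic up to and including the CR singular points.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $M\subset\C^n$, $n\ge2$, is a real submanifold of real dimension
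$n$. A basic problem is to find the hull of a small piece of $M$. Near a
totally real point the hull contains nothing new. Near a complex tangent it
may be larger, and one way to find it is to attach analytic discs to $M$.

The subject begins with Bishop~\cite{Bishop}. In coordinates
$(z,w)\in\C\times\C^{n-1}$, his models for a complex tangent are the quadrics
\begin{equation}\label{eq:quadric}
w_{n-1}=q(z),\qquad \Im w_1=\dots=\Im w_{n-2}=0,\qquad
q(z)=\abs{z}^2+\gamma(z^2+\bar z^2).
\end{equation}
The complex tangent is \emph{elliptic} if $0\le\gamma<\frac12$. Near such a
point the complex tangents of $M$ form a submanifold $N$ of codimension 2.
Bishop constructed an $(n-1)$-parameter family of discs with boundaries in $M$
that shrink to the points of $N$. His work raises two questions about their
union $\tM$: whether it is the whole local hull, and how regular it is along
$N$, where the discs degenerate.

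For smooth and real-analytic $M\subset\C^n$ the answers are known. In the
smooth case $\tM$ is the hull and is a smooth manifold with boundary. This is
due to Kenig--Webster~\cite{KW82} for $n=2$, and to Kenig--Webster~\cite{KW84}
and Huang~\cite{Huang} in general; see also Bedford--Gaveau~\cite{BG}. In the
real-analytic case $\tM$ extends analytically across $M$, by
Moser--Webster~\cite{MW} for $\gamma\ne0$, and by Huang--Krantz~\cite{HK} and
Huang~\cite{Huang} for $\gamma=0$. See \cite{GS} for a recent survey.

When $M$ is only finitely smooth, derivatives are lost along $N$. For a $C^k$
surface in $\C^2$, Kenig and Webster obtained regularity $C^{(k-7)/3}$, while
an example of Huang~\cite{Huang} with $\gamma=0$ shows that about half of the
derivatives must be lost. Recently Guilfoyle and Klingenberg~\cite{GK} showed
that exactly this loss suffices for surfaces in a complex surface with
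$\gamma\neq0$, and they conjectured that it is optimal at every elliptic point.
Their method uses a two-sheeted covering that does not exist when $\gamma=0$.
For $n\ge3$, the finite smoothness result available has been that of
\cite{KW84}; see its use by Gupta--Wawrzyniak~\cite{GW}.

Bishop discs also exist in almost complex manifolds, where they are a standard
tool of symplectic and contact topology; see Gromov~\cite{Gromov},
Eliashberg~\cite{Eliashberg}, Hofer~\cite{Hofer}, and Ye~\cite{Ye}. Sukhov and
Tumanov~\cite{ST} constructed them in all dimensions and showed that $\tM$ is
a manifold with boundary away from $N$. At the end of their paper they ask for
the regularity at the points of $N$.

Our purpose is to settle both problems. Throughout, $(X,J)$ is a $C^\infty$
almost complex manifold of real dimension $2n\ge4$. For real $s$, the class
$C^s$ is the usual one if $s$ is an integer and the H\"older class otherwise.
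The definition of an elliptic point is recalled in \S~\ref{sec:coord}.

\begin{thm}\label{thm:main}
Let $M\subset X$ be an $n$-dimensional submanifold of class $C^s$,
$2<s\le\infty$, with an elliptic complex tangent at $p$. Then near $p$ there
is an $(n+1)$-dimensional submanifold with boundary $\tM\subset X$ of class
$C^{s/2}$, whose boundary is $M$, with the following properties.
\begin{enumerate}[(i)]
\item There is a map $T\colon\tM\to\R^{n-1}$ of class $C^{s/2}$ and of rank
$n-1$ whose fibers near $p$ are the points of $N$ and embedded
$J$-holomorphic discs with boundary in $M\setminus N$.
\item As a point of $\tM$ tends to $a\in N$, the fiber through it shrinks to
$a$.
\end{enumerate}
\end{thm}

The exponent $s/2$ cannot be raised for any $n$, any $\gamma\in[0,\frac12)$,
or any finite $s$, even in $\C^n$. See Example~\ref{ex:sharp}.

Next, we identify $\tM$ with the hull. Fix a small coordinate ball $U$
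centered at $p$. For a compact set $K\subset U$, let $\hK$ be the set of
$Q\in U$ such that $\phi(Q)\le\max_K\phi$ for every continuous
$J$-plurisubharmonic function $\phi$ on $U$. In $\C^n$ this is the polynomial
hull of $K$.

\begin{thm}\label{thm:hull}
In the setting of Theorem~\ref{thm:main}, let $K$ be a sufficiently small
compact neighborhood of $p$ in $M$. Then $\hK\subset\tM$, and $\hK$ is a
neighborhood of $p$ in $\tM$. In particular, every compact $J$-holomorphic
curve with boundary in $M$ that is close enough to $p$ lies in $\tM$.
\end{thm}

Finally, in the real-analytic category nothing is lost.

\begin{thm}\label{thm:analytic}
If $X$, $J$, and $M$ are real-analytic, then near $p$ the manifold $\tM$ lies
in a real-analytic $(n+1)$-dimensional submanifold without boundary, to which
$T$ extends real-analytically. There are real-analytic coordinates $(z,w)$ at
$p$ in which $M\subset\{\Im w=0\}$ and every set $\{w=c\}$, $c\in\R^{n-1}$, is
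a $J$-holomorphic curve.
\end{thm}

For integrable $J$, the smooth and real-analytic cases are the theorems quoted
above, and the regularity of $\tM$ for finite $s$, $n=2$, and $\gamma\ne0$ is
the result of \cite{GK}. Our proofs do not rely on these results. To our
knowledge the other cases are new. We do not treat the endpoint $s=2$.

As in \cite{KW82,KW84}, we first flatten $M$ to finite order, and as in
\cite{ST}, we use nonisotropic dilations. A key point is that we do so at
every point of $N$, and that the rescaled filling is bounded \emph{linearly}
by the error of the flattening. On discs of radius $r$ this error is
$O(r^s)$, while a derivative across the discs costs a factor $r^{-2}$. A
plurisubharmonic barrier shows that the rescaled pieces fit together and that
the hull contains nothing else.

For Theorem~\ref{thm:analytic} we have neither holomorphic functions nor the
Moser--Webster involutions. Analytic dependence of the discs on their radius
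was already used in \cite{HK,Huang}. We combine it with a technique of Gong
and Lebl~\cite[\S~11]{GL}: one proves that a formal series converges along
weighted homogeneous curves by the implicit function theorem, and deduces that
it converges.

\section{Coordinates along the CR singular set}\label{sec:coord}

Write the coordinates as $Z=(z,w)\in\C\times\C^{n-1}$, where
\[
w=t+iv,\qquad t=(x,u)\in\R^{n-2}\times\R,\qquad v\in\R^{n-1}.
\]
Let $\pi(z,w)=(z,t)$ and $e=(0,\dots,0,1)\in\R^{n-1}$. We give $z,\bar z$
weight 1 and $t,v$ weight 2, and we put $\Lambda_r(z,w)=(rz,r^2w)$. The symbol
$O_j$ denotes a function whose Taylor polynomial at the origin has no terms of
weight less than $j$.

If $J$ is close to the standard structure, a map $f$ is $J$-holomorphic if and
only if
\[
f_{\bar\zeta}=A(f)\,\overline{f_\zeta},\qquad
A=\begin{bmatrix}\alpha&*\\ b&E\end{bmatrix},
\]
where $A$ is a small complex matrix function, split according to $(z,w)$. By
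the chain rule, a change of coordinates $\chi$ replaces $A$ by
\begin{equation}\label{eq:law}
A'\circ\chi=(\chi_ZA+\chi_{\bar Z})(\bar\chi_ZA+\bar\chi_{\bar Z})^{-1}.
\end{equation}

Suppose that $T_pM$ contains exactly one complex line. Choose coordinates with
$p=0$, $A(0)=0$, and $T_0M=\{u=0,\,v=0\}$. Adding to $w$ a quadratic
polynomial in $z,\bar z$, we achieve $b=O_2$. On $M$ we then have
$w_{n-1}=c_0z\bar z+c_1\bar z^2+c_2z^2+O_3$. The point $p$ is \emph{elliptic}
if $2\abs{c_1}<\abs{c_0}$; compare \cite{ST}. Bishop's holomorphic linear and
quadratic changes preserve the condition $b=O_2$. They give
\begin{equation}\label{eq:normal}
M=\{u=g(z,x),\ v=h(z,x)\},\qquad g=q+O_3,\quad h=O_3,\quad A(0)=0,\quad b=O_2,
\end{equation}
with $q$ as in \eqref{eq:quadric} and $\gamma=\abs{c_1/c_0}$.

Until the end of \S~\ref{sec:hull}, the number $s>2$ is finite. We set
$k=\lfloor s\rfloor$ and $m=\lceil s/2\rceil$, so that $2\le m<s$. We always
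work in a small neighborhood of the origin.

The components of $dZ-A\,d\bar Z$ span the $(1,0)$-forms, and $N$ is the zero
set of the restriction of their wedge product to $M$. The coefficient of this
restriction is of class $C^{s-1}$. By \eqref{eq:normal}, at $x=0$ it equals
$\pm(z+2\gamma\bar z)+o(\abs z)$. Hence $N$ is a graph $z=z_*(x)$ of class
$C^{s-1}$ in $M$. For $a\in N$ the space $L_a=T_aM\cap JT_aM$ is a complex
line. It is the kernel of the $C^1$ bundle map $T_aM\to T_aX/T_aM$ induced by
$J$, whose rank is constant on $N$. So $L_a$ is a $C^1$ function of $a$. The
coefficients $c_0,c_1$ can be chosen continuously along $N$, so all points of
$N$ near $0$ are elliptic.

Let us flatten $M$ to finite order at each point of $N$. We only use
coordinate changes that respect the fibers of $\pi$.

\begin{lemma}\label{lem:charts}
After a polynomial change of coordinates preserving \eqref{eq:normal}, there
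are polynomial charts
\[
\chi_a(z,t,v)=\bigl(\Phi_a(z,t),\ v-\Pi_a(z,t)\bigr),\qquad a\in N,
\]
of bounded degree and depending continuously on $a$, such that $\chi_a(a)=0$,
the map $\chi_0$ is the identity, and in the chart $\chi_a$
\[
M=\{u=g^a,\ v=h^a\},\qquad g^a=q_a(z)+O_3,\qquad h^a=O_{k+1},\qquad
b^a|_{v=0}=O_k .
\]
Here $q_a$ is a quadratic form that depends continuously on $a$, and $q_0=q$.
\end{lemma}

\begin{proof}
Translate $a$ to the origin. All further changes have the form
$w\mapsto w+P(z,t)$, with $P$ a polynomial in $z,\bar z,t$. Subtract from $w$
a real-linear function of $z$, and then one of $x$, so that $L_a$ becomes the
$z$-axis and $T_aM$ becomes $\{u=0,\,v=0\}$. Now $b$, $dg$, and $dh$ vanish at
the origin. The matrix $A(0)$ is small, but it need not vanish. We will
achieve $h=O_{j+1}$ and $b|_{v=0}=O_j$ successively for $j=2,\dots,k$.

Let us first describe the step for $j\ge3$. Suppose that $h=O_j$ and
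$b|_{v=0}=O_{j-1}$, and let $P$ be homogeneous of weight $j$. Put
$\mathcal X=\partial_{\bar z}+\alpha(0)\partial_z$. Consider the two matrices
in parentheses in \eqref{eq:law} on the new set $\{v=0\}$. Their lower left
blocks are $b+\mathcal XP+O_j$ and $\mathcal X\bar P+O_j$. Their lower right
blocks are $E(0)+O_1$ and $I+O_1$. The first row of the second matrix is
$(1,0)$. Therefore
\[
b'|_{v=0}=b|_{v=0}+\mathcal XP-E(0)\mathcal X\bar P+O_j,\qquad
h'=h+\Im P(z,x,q_a(z))+O_{j+1}.
\]
So we need a linear map between finite-dimensional spaces to be onto. This map
depends continuously on $a$, and for $a=0$ it is
\begin{equation}\label{eq:fischer}
P\mapsto\bigl(P_{\bar z},\ \Im P(z,x,q(z))\bigr).
\end{equation}
We can clearly prescribe $P_{\bar z}$. Treating each monomial in $x$ and each
component separately, it remains to see that every real homogeneous polynomial
of degree $l$ in $z,\bar z$ equals $\Im H(z,q(z))$ for some $H\in\C[z,u]$ of
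weight $l$. If $\Im H(z,q(z))=0$, then the harmonic polynomial $\Im H(z,1)$
vanishes on the ellipse $q=1$, so $H(z,1)$ is a real constant. The real
dimension of the kernel is therefore 1 for even $l$ and 0 for odd $l$. The
polynomials $H$ form a space of real dimension $2\lfloor l/2\rfloor+2$, so the
image has dimension $l+1$, as required. Thus for $a$ near $0$ there is a right
inverse that depends continuously on $a$.

For $j=2$ we use $P=P^0(z,\bar z)+icu$, where $P^0$ is quadratic and
$c\in\R^{n-1}$. Such a change preserves the vanishing of $b$, $dg$, and $dh$
at the origin. The new terms of weight 1 in $b$ and of weight 2 in $h$ depend
smoothly on $P$ and continuously on $a$. They vanish for $a=0$, $P=0$, and
their derivative in $P$ at that point is \eqref{eq:fischer}, which is
bijective on polynomials of this form. The implicit function theorem gives
$P$.

The resulting chart $\chi_0$ is tangent to the identity and preserves
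\eqref{eq:normal}. We take it as the new coordinate system and repeat the
construction. Then $\chi_0$ is the identity.
\end{proof}

Put $\chi_{a,r}=\Lambda_r^{-1}\circ\chi_a$ and
$\Phi_{a,r}=\Lambda_r^{-1}\circ\Phi_a$. In the chart $\chi_{a,r}$ the data are
\[
g^{a,r}=r^{-2}g^a\circ\Lambda_r,\qquad h^{a,r}=r^{-2}h^a\circ\Lambda_r,\qquad
A^{a,r}=\Lambda_r^{-1}(A^a\circ\Lambda_r)\Lambda_r .
\]
In particular $b^{a,r}=r^{-1}b^a\circ\Lambda_r$. On the fixed set
$\sU=\{q(z)\le9,\ \abs t\le9,\ \abs v\le9\}$ we measure a triple $(A,g,h)$ by
\begin{equation}\label{eq:norms}
\delta=\norm{A}_{C^{m+2}}+\norm{g-q}_{C^s}+\norm{h}_{C^s},\qquad
\varepsilon=\norm{\,b|_{v=0}\,}_{C^{m+1}}+\norm{h}_{C^s}.
\end{equation}
Split $g^a$ and $h^a$ into their Taylor polynomials of degree $k$ and the
remainders. A remainder composed with $\Lambda_r$ has $C^s$ norm $O(r^s)$, and
$o(r^s)$ if $s$ is an integer, uniformly in $a$. Since $k-1>s-2$,
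Lemma~\ref{lem:charts} gives
\begin{equation}\label{eq:defect}
\begin{gathered}
\delta(a,r)\to0\quad\text{as }(a,r)\to(0,0),\\
\varepsilon(a,r)=O(r^{s-2}),\qquad
\varepsilon(a,r)=o(r^{s-2})\ \text{ if $s$ is an integer.}
\end{gathered}
\end{equation}
Here and below, all constants and the last two estimates are uniform in $a$.

The manifold $\tM$ will be a graph $v=V(z,t)$ over
\[
D=\{(z,t):\lambda(z,t)\ge0\},\qquad \lambda=u-g(z,x).
\]
We set $\rho=\lambda+\dist(\,\cdot\,,\pi N)^2$ and
\[
\Omega_{a,r}=\bigl\{\xi\in D:\abs{t(\Phi_{a,r}(\xi))-e}<\tfrac14\bigr\}.
\]
We call $(a,r)$, $r>0$, a \emph{center} for $\xi\in D$ if
$t(\Phi_{a,r}(\xi))=e$. Note that $\Phi_a$ takes $D$ to $\{u\ge g^a\}$, and
that $(u-g^a)\circ\Phi_a$ is comparable to $\lambda$. Furthermore,
\begin{equation}\label{eq:lower}
g^a(z,x)\ge\tfrac23q(z)-C\abs x^2 .
\end{equation}

\begin{lemma}\label{lem:center}
For small $a$ and $r$, every $\xi\in\Omega_{a,r}$ satisfies
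$\abs{\xi-\pi a}\le Cr$ and $0<\rho(\xi)\le Cr^2$. Every
$\xi\in D\setminus\pi N$ near the origin has a center $(a,r)$ with
$\abs a+r^2\le C\abs\xi$ and $r^2\le C\rho(\xi)$.
\end{lemma}

\begin{proof}
In the chart $\chi_a$ the set $N$ is a Lipschitz graph over $x$ through the
origin. On it we have $\abs z\le C\abs x$ and $\abs u\le C\abs x^2$. Hence
$\pi N$ misses $\Omega_{a,r}$, and the rest of the first claim follows from
\eqref{eq:lower}.

Parametrize $a\in N$ by its $x$-coordinate $x_a$. The $x$-component of
$\Phi_a(\xi)$ is $x(\xi)-x_a+o(1)(\abs\xi+\abs{x_a})$ as $a,\xi\to0$. By
Brouwer's theorem it vanishes for some $x_a$ with $\abs{x_a}\le2\abs\xi$.
Then $\Phi_a(\xi)=(z,0,u)$ with $u\ge\frac23q(z)$. As $\xi\ne\pi a$, we have
$u=r^2>0$. The distance from $(z,0,u)$ to the cone $\abs z\le C\abs x$ is at
least a constant times $\abs z$. Therefore
$r^2=(u-g^a(z,0))+g^a(z,0)\le C(\lambda(\xi)+\abs z^2)\le C\rho(\xi)$.
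\end{proof}

\section{Discs near the quadric}\label{sec:discs}

In this section $(A,g,h)$ is any triple on $\sU$ with $A$ smooth and with
$\delta$ in \eqref{eq:norms} small. It defines a structure $J$ and a manifold
$M=\{u=g,\,v=h\}$. For $\kappa\le\frac13$ let
\[
D_\kappa=\{(z,t):u\ge g(z,x),\ q(z)<4,\ \abs{t-e}<\kappa\}.
\]
Let $\varphi$ be a conformal map of the unit disc $\D$ onto $\{q<1\}$ with
$\varphi(0)=0$. It extends conformally past $\partial\D$. The discs attached
to the quadric are
\[
f_0(\zeta,\tau)=\bigl(\sqrt{\tau_{n-1}}\,\varphi(\zeta),\ \tau\bigr),\qquad
\tau\in B=\{\tau\in\R^{n-1}:\abs{\tau-e}\le\tfrac12\}.
\]

\begin{prop}\label{prop:discs}
If $\delta$ is small enough, there is a $C^m$ embedding
$f\colon\overline\D\times B\to\sU$ with the following properties.
\begin{enumerate}[(i)]
\item Each $f(\cdot,\tau)$ is a $J$-holomorphic disc with boundary in $M$.
Its interior lies over $\{u>g\}$, and $\abs{w\circ f-\tau}\le C\varepsilon$.
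\item Over $D_{1/3}$ the image of $f$ is a graph $v=V(z,t)$, with $V=h$ where
$u=g$. Regarding $\tau$ as a function on $D_{1/3}$, we have
\begin{equation}\label{eq:linear}
\norm{V}+\norm{\tau-t}\le C\varepsilon
\quad\text{in $C^m(D_{1/3})$ and in $C^{s/2}(D_{1/3})$.}
\end{equation}
\item If $g$ and $h$ are $C^\infty$, then so are $V$ and $\tau$.
\end{enumerate}
\end{prop}

It is important that \eqref{eq:linear} involves $\varepsilon$ and not
$\delta$. To handle the parameter $\tau$ we give up a little of the H\"older
exponent, as is usual for Bishop's equation; see Tumanov~\cite{Tumanov}. Fix
$0<\beta<\frac12$ with $m+2\beta\le s$. For $l\ge1$ let $\sE^l$ be the Banach
algebra of functions $f\in C^l(\overline\D\times B)$ for which the norm
\[
\sum_{\abs\nu\le l}
\norm{\partial_\tau^\nu f}_{C^\beta(B;\,C^{l-\abs\nu+\beta}(\overline\D))}
\]
is finite.

Let $S\eta$ be the holomorphic function on $\D$ with $\Re S\eta=\eta$ on
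$\partial\D$ and $\Im S\eta(0)=0$. Let $\sC$ be the Cauchy--Green operator,
normalized so that $\partial_{\bar\zeta}\sC\eta=\eta$ and $\sC\eta(0)=0$. We
use the classical facts (see \cite{Vekua}) that for all integers $j\ge0$, the
operator $S$ and the Cauchy integral are bounded from
$C^{j+\beta}(\partial\D)$ to $C^{j+\beta}(\overline\D)$, and $\sC$ is bounded
from $C^{j+\beta}(\overline\D)$ to $C^{j+1+\beta}(\overline\D)$.

\begin{lemma}\label{lem:spaces}
Let $l\ge1$. The operator $S$, applied to boundary values, is bounded on
$\sE^l$. So is the bilinear operator
$\Gamma(f_1,f_2)=\sC(f_1\,\partial_{\bar\zeta}f_2)$. If $f$ has values in
$\sU$ and stays in a bounded subset of $\sE^l$, then
$\norm{H\circ f}_{\sE^l}\le C\norm{H}_{C^{l+2\beta}(\sU)}$.
\end{lemma}

\begin{proof}
The claim on $S$ holds because $S$ commutes with $\partial_\tau$.

The operator $\Gamma$ is bounded from $C^{j+\beta}\times C^{j+1+\beta}$ to
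$C^{j+1+\beta}$. We also have
\[
\Gamma(f_1,f_2)=\sC\partial_{\bar\zeta}(f_1f_2)
-\sC(f_2\,\partial_{\bar\zeta}f_1).
\]
By the Cauchy--Green formula, $\sC\partial_{\bar\zeta}$ is the identity minus
the Cauchy integral, up to the normalization at $0$. So $\Gamma$ extends to a
bounded operator from $C^{1+\beta}\times C^\beta$ to $C^\beta$. Now apply the
Leibniz rule to $\partial_\tau^\nu\Gamma(f_1,f_2)$. The first bound controls
every term except $\Gamma(f_1,\partial_\tau^\nu f_2)$ with $\abs\nu=l$, and
the second bound controls this one.

Since $f$ is Lipschitz, the derivatives of $H$ of order at most $l$, composed
with $f$, are in $C^{2\beta}(\overline\D\times B)$. This space embeds in
$C^\beta(B;C^\beta(\overline\D))$, because a mixed second difference is
bounded by a constant times
$\min(\abs{\zeta-\zeta'},\abs{\tau-\tau'})^{2\beta}$. The chain rule finishes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discs}]
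Write $f=f_0+Y$, where $Y=(Y_0,Y')$ has values in $\C\times\C^{n-1}$. Let
$\sR=(g-u,\,v-h)$ and $\sR_0=(q-u,\,v)$. On $\partial\D$ we have
$\sR_0(f)=\ell Y+(q(Y_0),0)$, where
\[
\ell Y=\Bigl(2\sqrt{\tau_{n-1}}\,\Re\bigl(q_z(\varphi)Y_0\bigr)-\Re Y'_{n-1},
\ \Im Y'\Bigr).
\]
Since $q\circ\varphi=1$ on $\partial\D$, the function
$\mu=2\zeta\varphi'q_z(\varphi)$ is real there. It is the normal derivative of
$q\circ\varphi$, and so it is positive. Define $\sS(\eta_0,\eta')=(Y_0,Y')$ by
\[
Y'=iS\eta',\qquad
Y_0=\zeta\varphi'\,
S\Bigl(\frac{\eta_0+\Re Y'_{n-1}}{\sqrt{\tau_{n-1}}\,\mu}\Bigr).
\]
Then $\sS\eta$ is holomorphic, $\ell\sS\eta=\eta$, and $\pi(\sS\eta(0))=0$.
Consider the equation
\begin{equation}\label{eq:fixed}
Y=G(Y):=\Gamma\bigl(A(f),\bar f\bigr)
-\sS\Bigl[\ell\,\Gamma\bigl(A(f),\bar f\bigr)+(\sR-\sR_0)(f)+(q(Y_0),0)\Bigr].
\end{equation}
Applying $\partial_{\bar\zeta}$ shows that a solution is $J$-holomorphic.
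Applying $\ell$ shows that $\sR(f)=0$ on $\partial\D$. Also
$\pi f(0,\tau)=\pi f_0(0,\tau)$.

By Lemma~\ref{lem:spaces}, we have
$\norm{G(Y)}_{\sE^m}\le C(\delta+\norm Y_{\sE^m}^2)$ for small $Y$. So $G$
preserves a closed ball in $\sE^m$ of radius $C\delta$. Write the differences
of $A\circ f$, $(g-q)\circ f$, and $h\circ f$ as integrals of first
derivatives. The lemma with $l=m-1\ge1$ then shows that on this ball $G$ is
Lipschitz with constant $C\delta$ in the norm of $\sE^{m-1}$. The ball is
complete in that norm by the Arzel\`a--Ascoli theorem. Hence
\eqref{eq:fixed} has a solution with $\norm Y_{\sE^m}\le C\delta$.

The $w$-component of \eqref{eq:fixed} reads
\[
Y'=\Gamma'+iS\bigl(h(f)-\Im\Gamma'\bigr),\qquad
\Gamma'=\Gamma\bigl(b(f),\overline{z\circ f}\bigr)
+\Gamma\bigl(E(f),\overline{Y'}\bigr).
\]
Write $b=b|_{v=0}+b_1v$ with $\norm{b_1}_{C^{m+1}}\le C\delta$, and note that
$v\circ f=\Im Y'$. We obtain
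$\norm{Y'}_{\sE^m}\le C\varepsilon+C\delta\norm{Y'}_{\sE^m}$, and so
$\norm{Y'}_{\sE^m}\le C\varepsilon$.

The map $F=\pi\circ f$ is $C^1$-close to the bi-Lipschitz embedding
$\pi\circ f_0$ of a convex set, so it is a bi-Lipschitz embedding. The
function $(u-g)\circ F$ vanishes on $\partial\D\times B$ and is $C^1$-close to
$\tau_{n-1}(1-q\circ\varphi)$. It is therefore positive on $\D\times B$. The
image of $\overline\D\times\partial B$ misses $D_{1/3}$, so the image of $F$
meets $D_{1/3}$ in a nonempty set that is both open and closed. The slices of
$D_{1/3}$ with $t$ fixed are convex and contain $z=0$, so $D_{1/3}$ is
connected and lies in the image. Now $V=\Im Y'\circ F^{-1}$ and
$\tau-t=-\Re Y'\circ F^{-1}$. This proves (i) and (ii).

Suppose that the data are smooth. The map $G$ acts separately for each $\tau$.
As a map on $C^{1+\beta}(\overline\D)$ it is smooth in $(Y,\tau)$ and has a
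small derivative in $Y$. Thus $\tau\mapsto f(\cdot,\tau)\in C^{1+\beta}$ is
smooth. The boundaries of the discs lie in the totally real part of $M$. By
elliptic regularity for totally real boundary conditions
\cite[Appendix~B]{MS}, the discs are bounded in every $C^j(\overline\D)$,
locally uniformly in $\tau$. Each $\partial_\tau^\nu f$ solves the linearized
problem, with right-hand sides built from lower $\tau$-derivatives. By
induction it has the same property. Hence $f$ is smooth.
\end{proof}

\section{A plurisubharmonic barrier}

For a $C^2$ function $\phi$ and a tangent vector $\mathbf v$, the Levi form is
\[
\sL\phi(\mathbf v)=D^2\phi(\mathbf v,\mathbf v)+D^2\phi(J\mathbf v,J\mathbf v)
+d\phi\bigl(dJ(J\mathbf v)\mathbf v-dJ(\mathbf v)J\mathbf v\bigr).
\]
It is the Laplacian at $0$ of $\phi\circ f$, for any $J$-holomorphic disc $f$
with $\partial_{\Re\zeta}f(0)=\mathbf v$. The function $\phi$ is strictly
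plurisubharmonic where $\sL\phi$ is positive definite.

\begin{lemma}\label{lem:barrier}
There are positive constants $\delta_0$, $\theta$, $C_0$ with the following
property. Let $V$ and $\tau$ be $\R^{n-1}$-valued $C^2$ functions on an open
subset $O$ of $\pi\sU$, with
\[
\norm A_{C^2}+\norm V_{C^2}+\norm{\tau-t}_{C^2}\le\delta_0 .
\]
Suppose that the sets $\{v=V,\ \tau=\mathrm{const}\}$ are $J$-holomorphic
curves. Put $y=v-V$ and $\psi=1+\theta\abs Z^2$. Then $1\le\psi\le2$ on $\sU$,
and for $\kappa\ge0$ and $\tau_0\in B$ the function
\[
\Theta=\psi\abs y^2-\kappa\abs{\tau-\tau_0}^2
\]
is strictly plurisubharmonic at all points of $\sU$ over $O$ where
$\abs y>C_0\kappa$.
\end{lemma}

\begin{proof}
Let $\omega=\tau+iy$. Take a unit vector $\mathbf v$ and put
$\sigma=\abs{d\omega(\mathbf v)}$. Let $\phi$ be a component of $\tau$ or of
$y$. We claim that
\begin{equation}\label{eq:small}
\abs{\sL\phi(\mathbf v)}+\abs{d\omega(J\mathbf v)-i\,d\omega(\mathbf v)}
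\le C\delta_0(\sigma+\abs y).
\end{equation}
The derivatives of $\omega$ do not depend on $v$. So the two forms on the left
have coefficients of size $O(\delta_0)$, which are Lipschitz in $v$ with
constant $O(\delta_0)$. It is thus enough to prove \eqref{eq:small} at points
where $y=0$. There both forms vanish on $\ker d\omega$, which is the tangent
space of a $J$-holomorphic curve on which $\omega$ is constant. The vector
$\mathbf v$ is within $C\sigma$ of $\ker d\omega$, and the claim follows.

Write $\abs{\nabla y}^2=\abs{dy(\mathbf v)}^2+\abs{dy(J\mathbf v)}^2$. By
\eqref{eq:small}, $\abs{\nabla y}=\sigma+O(\delta_0(\sigma+\abs y))$. For
small $\delta_0$ we have $\sL\psi(\mathbf v)\ge3\theta$. The product rule
gives
\[
\sL(\psi\abs y^2)(\mathbf v)\ge2\abs{\nabla y}^2-C\theta\abs y\,\abs{\nabla y}
+3\theta\abs y^2-C\delta_0\abs y(\sigma+\abs y).
\]
Choose first $\theta$ and then $\delta_0$ small. The right-hand side is then
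at least $c(\sigma+\abs y)^2$ for some $c>0$. On the other hand,
\eqref{eq:small} gives
$\sL\abs{\tau-\tau_0}^2(\mathbf v)\le C(\sigma+\abs y)$. Take $C_0=C/c$.
\end{proof}

\section{Construction and regularity of the filling}\label{sec:filling}

Let us prove Theorem~\ref{thm:main} for finite $s$. By \eqref{eq:defect},
Proposition~\ref{prop:discs} applies in the chart $\chi_{a,r}$ for all small
$a$ and $r$. It gives a family of discs and functions $V^{a,r}$ and
$\tau^{a,r}$, to which Lemma~\ref{lem:barrier} applies. By \eqref{eq:lower},
the condition $q(z)<4$ in the definition of $D_\kappa$ holds automatically, so
$\Phi_{a,r}(\Omega_{a,r})=D_{1/4}$. In the original coordinates, the part of
the family over $\Omega_{a,r}$ is the graph of
\begin{equation}\label{eq:V}
V_{a,r}=\Pi_a+r^2\,V^{a,r}\circ\Phi_{a,r}.
\end{equation}

\begin{lemma}\label{lem:patch}
For small values of the parameters, any two of the functions $V_{a,r}$ agree
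on the intersection of their domains, and the corresponding discs through a
common point coincide.
\end{lemma}

\begin{proof}
Let $\xi\in\Omega_{a,r}$, and let $(a',r')$ be a center for $\xi$ given by
Lemma~\ref{lem:center}. Then $r'\le Cr$. Let $\Delta$ be the disc of the
family $(a',r')$ that passes over $\xi$. It is enough to show that $\Delta$ is
a disc of the family $(a,r)$.

Let $\Psi$ be the $w$-component of $\chi_a\circ\chi_{a'}^{-1}$. Its derivative
at $0$ along the $z$-axis is the slope of $L_{a'}$ in the chart $\chi_a$. This
slope is $O(\abs{a-a'})$, since $L_a$ is a $C^1$ function of $a$. The second
derivatives of $\Psi$ tend to zero as $a,a'\to0$. Hence on $\Lambda_{r'}\sU$,
\begin{equation}\label{eq:transition}
\Psi(z,w)=\Psi(0)+d\Psi(0)(0,w)+O(\abs{a-a'}\,r)+o(r^2),
\end{equation}
where $o$ refers to $(a,r)\to(0,0)$. At the point of $\Delta$ over $\xi$ we
have $\Re\Psi=O(r^2)$. Since $\chi_a(N)$ is a Lipschitz graph over $x$, we
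also have $\abs{a-a'}\le C\abs{\Re\Psi(0)}$. So \eqref{eq:transition} implies
$\abs{a-a'}\le Cr^2$.

In the chart $\chi_{a'}$, the coordinate $w$ is constant on $\Delta$ up to
$o(r^2)$, by Proposition~\ref{prop:discs}(i). By \eqref{eq:transition} the
same is true in the chart $\chi_a$. As $\Delta$ lies over $D$ and has boundary
in $M$, in the chart $\chi_{a,r}$ it lies over $D_{1/3}$ and in
$\{\abs v\le1\}$. The function $\psi\abs{v-V^{a,r}}^2$ vanishes on
$\partial\Delta$. By Lemma~\ref{lem:barrier} with $\kappa=0$, it is strictly
subharmonic on $\Delta$ wherever it is positive. So it vanishes on $\Delta$,
that is, $\Delta$ lies in the graph of $V^{a,r}$.

This graph is $C^1$-close to $\{v=0\}$, so each of its tangent spaces contains
exactly one complex line. Thus $\tau^{a,r}$ is constant on $\Delta$, and
$\Delta$ lies in a disc of the family $(a,r)$. Both discs are embedded and
meet $M$ exactly along their boundaries, so they coincide.
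\end{proof}

We obtain a function $V$ on $D\setminus\pi N$ near the origin, whose graph is
foliated by attached discs. We put $V=h$ on $\pi N$ and let $\tM$ be the graph
of $V$. By Lemma~\ref{lem:center}, the disc over $\xi$ has diameter at most
$C\rho(\xi)^{1/2}$. Part (ii) of Theorem~\ref{thm:main} follows.

To define $T$, let $\Sigma=\{(z,t):z=z_*(x)\}$. This manifold is of class
$C^{s-1}$, and it meets $\partial D$ in $\pi N$. In the coordinates
$\Phi_{a,r}$ it is the graph of a function of $t$ whose $C^{s-1}$ norm is
$O(r)$. By \eqref{eq:linear}, each disc therefore passes over exactly one
point of $\Sigma$. Let $\sP\colon D\to\Sigma$ be the resulting projection along
the discs, with $\sP$ the identity on $\pi N$, and put $T=t\circ\sP\circ\pi$.
The fibers of $T$ are the discs and the points of $N$.

In the coordinates $\Phi_{a,r}$ we have $\sP=(\tau|_\Sigma)^{-1}\circ\tau$,
where $\tau=\tau^{a,r}$. This map is bounded in $C^{s/2}(D_{1/4})$, since
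$1<s/2<s-1$. As $\tau\circ\sP=\tau$, the function
\[
H^{a,r}=t\circ\sP-t=(\tau-t)-(\tau-t)\circ\sP
\]
has $C^{s/2}$ norm at most $C\varepsilon(a,r)$. Let $\iota_a$ be the inverse of
$t\circ\Phi_a|_\Sigma$. It is bounded in $C^{s-1}$, and it is continuous in $a$
with values in $C^{\lfloor s/2\rfloor}$. In the original coordinates,
\begin{equation}\label{eq:P}
\sP=\iota_a\circ\bigl(t\circ\Phi_a+r^2H^{a,r}\circ\Phi_{a,r}\bigr)
\quad\text{on }\Omega_{a,r}.
\end{equation}

\begin{lemma}\label{lem:regular}
The maps $V$ and $\sP$ are of class $C^{s/2}$ on $D$ near the origin.
Furthermore, $dV(0)=0$ and $d(t\circ\sP)(0)=dt$.
\end{lemma}

\begin{proof}
Both \eqref{eq:V} and \eqref{eq:P} contain an error term
$r^2H\circ\Phi_{a,r}$ with $\norm H_{C^{s/2}}\le C\varepsilon(a,r)$. The
derivatives of $\Phi_{a,r}$ are $O(r^{-2})$. For an integer $j\le s/2$, the
derivatives of order $j$ of the error term are therefore
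$O(r^{2-2j}\varepsilon(a,r))$. By \eqref{eq:defect} they tend to zero with $r$.
This includes the case $j=s/2$, in which $s$ is an integer. In the same way,
the $C^{s/2}$ norm of the error term is $O(r^{2-s}\varepsilon(a,r))=O(1)$.

Suppose that $\xi\in D\setminus\pi N$ tends to $\pi a_0$, where $a_0\in N$. By
Lemma~\ref{lem:center} its centers $(a,r)$ tend to $(a_0,0)$. So the
derivatives of $V$ and $\sP$ at $\xi$ of order at most $\lfloor s/2\rfloor$
tend to those of $\Pi_{a_0}$ and $\iota_{a_0}\circ t\circ\Phi_{a_0}$ at
$\pi a_0$. Thus $V$ and $\sP$ are of class $C^{\lfloor s/2\rfloor}$ on $D$.
Taking $a_0=0$ gives the values of the differentials.

Now let $\vartheta=s/2-\lfloor s/2\rfloor$ be positive, and let $F$ be a
derivative of $V$ or $\sP$ of order $\lfloor s/2\rfloor$. If $(a,r)$ is a
center for $\xi$, then $\lambda(\xi)\le Cr^2$. So for a small fixed $c>0$, the
ball of radius $c\lambda(\xi)$ about $\xi$ lies in $\Omega_{a,r}$. Hence
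\begin{equation}\label{eq:whitney}
\abs{F(\xi)-F(\xi')}\le C\abs{\xi-\xi'}^\vartheta
\quad\text{whenever }\abs{\xi-\xi'}\le c\lambda(\xi).
\end{equation}
We finish by the argument of Hardy and Littlewood. Given any $\xi,\xi'\in D$
near the origin, move both points in the positive $u$ direction by
$l=\abs{\xi-\xi'}/c$. Then \eqref{eq:whitney} applies to the new pair. Cut
each of the two vertical segments at the heights $(1+c)^{-j}l$, $j\ge0$, above
its starting point. Then \eqref{eq:whitney} applies to each piece, and summing
a geometric series gives $\abs{F(\xi)-F(\xi')}\le Cl^\vartheta$.
\end{proof}

Since $\partial D$ is of class $C^s$ and $V=h$ on it, $\tM$ is a $C^{s/2}$
manifold with boundary $M$. This proves Theorem~\ref{thm:main} for finite $s$.

\section{The local hull}\label{sec:hull}

We take $U$ so small that the square of the distance to its center is
plurisubharmonic. Then $\hK$ is compact for small $K$, and it shrinks to $p$
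with $K$. We need Rossi's local maximum principle. Its short proof, due to
Rosay~\cite{Rosay}, works for any $J$, and we include it.

\begin{lemma}\label{lem:rossi}
Let $Q\in\hK\setminus K$, and let $\phi$ be $C^2$ and strictly
plurisubharmonic near $Q$. Then $\phi|_{\hK}$ does not have a local maximum at
$Q$.
\end{lemma}

\begin{proof}
Suppose that it does. Subtract from $\phi$ a small multiple of $\abs{Z-Q}^2$
and a constant. We may then assume that $\phi(Q)>0$, and that $\phi<0$ on
$\hK\cap\partial W$ for a small ball $W$ about $Q$ whose closure misses $K$.
The compact set $\partial W\cap\{\phi\ge0\}$ misses $\hK$. Taking a finite
maximum, we find a continuous plurisubharmonic $\phi_1\ge0$ on $U$ that
vanishes on $K$ and exceeds $\phi$ on $\partial W$. The function equal to
$\max(\phi,\phi_1)$ on $W$ and to $\phi_1$ elsewhere is plurisubharmonic. It
vanishes on $K$ and is positive at $Q$, which is a contradiction.
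\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
First let us confine the hull to a thin wedge. Given $\epsilon>0$, consider
\[
\phi_c=\epsilon(g-u)+c\cdot(v-h)+R\abs{v-h}^2,\qquad
c\in\R^{n-1},\quad\abs c\le1.
\]
At the origin the Levi form of $\abs{v-h}^2$ is $2\abs{dw}^2$. Because
$A(0)=0$ and $b=O_2$, a $J$-holomorphic disc tangent to the $z$-axis at the
origin satisfies $w_{\bar\zeta}=O(\abs\zeta^2)$. So by \eqref{eq:normal}, the
Levi form of the first two terms is $4\epsilon\abs{dz}^2$ on that axis. For
large $R$, all $\phi_c$ are therefore strictly plurisubharmonic on a common
neighborhood of $0$. They vanish on $M$. If $K$ is small,
Lemma~\ref{lem:rossi} gives $\phi_c\le0$ on $\hK$, and so
\begin{equation}\label{eq:wedge}
\abs{v-h}\le\epsilon\lambda\quad\text{on }\hK .
\end{equation}
In particular $\hK$ lies over $D$, and its points over $\partial D$ belong to
$M$.

Let $\eta$ be the least number such that $\abs{v-V}\le\eta\rho$ on $\hK$. We
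have $V=h$ on $\partial D$ and $dV(0)=0$. Together with \eqref{eq:wedge}, this
shows that $\eta$ is finite and tends to zero as $K$ shrinks. We claim that
\begin{equation}\label{eq:quadratic}
\eta\le C\eta^2 .
\end{equation}

Take $Q\in\hK$ with $\xi=\pi Q\notin\pi N$, and let $(a,r)$ be a center for
$\xi$ given by Lemma~\ref{lem:center}. We work in the chart $\chi_{a,r}$, with
$\tau=\tau^{a,r}$ and $y=v-V^{a,r}$. This $y$ is $r^{-2}$ times the function
$v-V$ of the original coordinates. Since $\rho\le Cr^2$ on $\Omega_{a,r}$, we
have $\abs y\le C\eta$ on the part of $\hK$ over $D_{1/4}$.

Let $\tau_0=\tau(\xi)$, and let $K'$ be the part of $\hK$ over $D_{1/4}$ where
$\abs{\tau-\tau_0}\le\frac18$. It is compact. As $\hK$ lies over $D$, the set
$K'$ is a neighborhood in $\hK$ of each of its points with
$\abs{\tau-\tau_0}<\frac18$. Take $\kappa=C_1\eta^2$, with the constant $C_1$
so large that the function $\Theta$ of Lemma~\ref{lem:barrier} is nonpositive
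at the points of $K'$ with $\abs{\tau-\tau_0}=\frac18$.

If $y(Q)\ne0$, then $\Theta(Q)>0$, so $\Theta|_{K'}$ has a positive maximum at
some point $Q'$. This is a local maximum on $\hK$. Since $y(Q')\ne0$, the point
$Q'$ is not in $M$, and hence lies over the interior of $D$. By
Lemmas~\ref{lem:barrier} and~\ref{lem:rossi}, $\abs{y(Q')}\le C_0\kappa$.
Therefore
\[
\abs{y(Q)}^2\le\Theta(Q)\le\Theta(Q')\le2\abs{y(Q')}^2\le C\eta^4 .
\]
In the original coordinates we get
$\abs{v-V}\le C\eta^2r^2\le C\eta^2\rho(\xi)$ at $Q$. This proves
\eqref{eq:quadratic}. So $\eta=0$ for small $K$, that is, $\hK\subset\tM$.

By the maximum principle, $\hK$ contains every compact $J$-holomorphic curve
in $U$ with boundary in $K$. This gives the last assertion of the theorem. By
Theorem~\ref{thm:main}(ii), it also shows that $\hK$ contains a neighborhood of
$p$ in $\tM$.
\end{proof}

\section{The smooth and real-analytic cases}

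Let us first finish the proof of Theorem~\ref{thm:main}. Suppose that $M$ is
$C^\infty$, and carry out the construction with $s=3$. By
Proposition~\ref{prop:discs}(iii), $V$ and $\sP$ are $C^\infty$ off $\pi N$.

Let $a\in N$ be near $p$, and let $l\ge2$ be an integer. As $a$ is elliptic, the
theorem with $s=2l$ gives a manifold $\tM_a$ and a map $T_a$ of class $C^l$
near $a$. The discs of $\tM$ through points close to $a$ are small, so they lie
in $\tM_a$ by Theorem~\ref{thm:hull} applied at $a$. By the same theorem
applied at $p$, the discs of $\tM_a$ near $a$ lie in $\tM$. Hence the two
manifolds agree near $a$, and so do their foliations, which are determined by
the complex tangent lines. It follows that $V$ is $C^l$ near $\pi a$.
Regarding $T_a$ as a function on $D$, we have
$\sP=(T_a|_\Sigma)^{-1}\circ T_a$, and so $\sP$ is $C^l$ there too. Since $a$
and $l$ are arbitrary, Theorem~\ref{thm:main} holds for $s=\infty$. The proof
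of Theorem~\ref{thm:hull} with $s=3$ applies to this manifold.

Now suppose that the data are real-analytic. All our coordinate changes were
polynomial, so $A$, $g$, and $h$ are real-analytic. We know that $V$ is smooth
on $D$. Write its Taylor series at the origin as $\sum V_j$, where $V_j$ is a
homogeneous polynomial of weight $j$ in $z,\bar z,t$.

\begin{lemma}\label{lem:converge}
The series $\sum V_j$ converges near the origin. Its sum equals $V$ on open
subsets of $D$ that are arbitrarily close to the origin.
\end{lemma}

\begin{proof}
By \eqref{eq:normal}, the data $A^{0,r}$, $g^{0,r}$, $h^{0,r}$ are
real-analytic in $r$ and $Z$ up to and including $r=0$, where they become
$0$, $q$, $0$. In the definitions of $f_0$, $\ell$, $\sS$, and $G$, replace
$\varphi$ by
\[
\zeta\mapsto\varphi\Bigl(\frac{\zeta+c}{1+\bar c\zeta}\Bigr),
\qquad c\in\C\text{ small}.
\]
Then $G$ is a real-analytic function of $(Y,c,\tau,r)$, where $Y$ and $G(Y)$
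are in the Banach algebra $C^{1+\beta}(\overline\D)$. Both $G$ and its
derivative in $Y$ vanish when $Y=0$ and $r=0$. By the analytic implicit
function theorem, \eqref{eq:fixed} has a solution that is real-analytic in
$(c,\tau,r)$ near $(0,e,0)$.

The center of the resulting disc $f$ lies over
$\xi=(\sqrt{\tau_{n-1}}\,\varphi(c),\tau)$, and we may use $\xi$ as the
parameter in place of $(c,\tau)$. Thus $\Upsilon(\xi,r)=v(f(0))$ is
real-analytic near $\xi=(0,e)$, $r=0$. For small $r>0$ the disc
$\Lambda_r\circ f$ is small and attached to $M$. By Theorem~\ref{thm:hull} it
lies in $\tM$, and so
\begin{equation}\label{eq:curves}
V(\Lambda_r\xi)=r^2\,\Upsilon(\xi,r).
\end{equation}
Hence $V_j(\xi)$ is the coefficient of $r^j$ in $r^2\Upsilon(\xi,r)$. In other
words, our series converges along the weighted curves $r\mapsto\Lambda_r\xi$.
By the Cauchy estimates, $\abs{V_j}\le C^{j+1}$ on a real cube in $\R^{n+1}$
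centered at $(0,e)$.

A polynomial of degree at most $j$ in one variable that is bounded by 1 on a
real interval is bounded by $C^j$ on the unit disc, where $C$ depends only on
the interval (Bernstein's inequality). We apply this in each of the $n+1$ real
variables. It gives $\abs{V_j}\le C_2^{j+1}$ on the unit polydisc of
$\C^{n+1}$. By homogeneity, $\sum V_j$ converges uniformly on a smaller
polydisc. By \eqref{eq:curves}, the sum equals $V$ at the points
$\Lambda_r\xi$ with $\xi$ in the cube and $r>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $\widehat V=\sum V_j$, and let $\widehat M$ be its graph. The
real-analytic functions $\widehat V(z,x,g(z,x))$ and $h(z,x)$ have the same
Taylor series, so $M\subset\widehat M$. Since $d\widehat V(0)=0$, the spaces
$T\widehat M\cap JT\widehat M$ form a real-analytic field of real 2-planes near
the origin. By Lemma~\ref{lem:converge} this field is involutive on a nonempty
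open set, and hence everywhere. The Frobenius theorem gives real-analytic first
integrals $\hat\tau(z,t)$ with $\hat\tau(0)=0$ and $d\hat\tau(0)=dt$. Their
level sets in $\widehat M$ are $J$-holomorphic curves.

After an isotropic dilation, $A$, $\widehat V$, and $\hat\tau$ satisfy the
hypotheses of Lemma~\ref{lem:barrier}. So near the origin the function
$\psi\abs{v-\widehat V}^2$ is strictly plurisubharmonic wherever it is
positive. It vanishes on $M$, and by Lemma~\ref{lem:rossi} it vanishes on $\hK$
for small $K$. By Theorem~\ref{thm:hull}, $\tM\subset\widehat M$ near the
origin. Finally, $\sP=(\hat\tau|_\Sigma)^{-1}\circ\hat\tau$ is real-analytic,
and $\bigl(z,\ \hat\tau+i(v-\widehat V)\bigr)$ are the required coordinates.
\end{proof}

\section{Sharpness of the exponent}

The loss of half the derivatives occurs for every elliptic Bishop invariant.
For $n=2$ and $\gamma=0$, compare the example in \cite{Huang}.

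\begin{example}\label{ex:sharp}
Let $n\ge2$, $0\le\gamma<\frac12$, and $2<s<\infty$. Put
$\sigma(u)=u^{s/2}/\log u$ for small $u>0$, and $\sigma(0)=0$. Define
$M\subset\C^n$ by
\[
w_{n-1}=q(z)+i\sigma\bigl(q(z)\bigr),\qquad \Im w_1=\dots=\Im w_{n-2}=0 .
\]
The derivatives of $\sigma\circ q$ of order $j$ are
$O\bigl(\abs z^{s-j}/\abs{\log\abs z}\bigr)$. So $M$ is of class $C^s$, and the
origin is elliptic with Bishop invariant $\gamma$. The discs
\[
\{(z,w):w=t+i\sigma(u)e,\ q(z)\le u\},\qquad t=(x,u),\quad u>0,
\]
are attached to $M$. By Theorem~\ref{thm:hull}, $\tM$ is the graph of
$V=\sigma(u)e$.

Suppose that $\tM$ were of class $C^{s'}$ at the origin for some $s'>s/2$.
Then $\sigma$ would be of class $C^{s'}$ up to $u=0$. Since
$\sigma(u)=o(u^{s/2})$, its Taylor polynomial of degree $\lfloor s/2\rfloor$
would vanish. We would get $\sigma(u)=O(u^{s/2+\epsilon})$ for some
$\epsilon>0$, which is false. Hence the exponent in Theorem~\ref{thm:main} is
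the best possible.
\end{example}

\end{document}
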